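\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sublem}{Sublemma}

\begin{document}
\title[The 3-superbridge knots]{The trefoil and the figure eight are the only 3-superbridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the conjecture of Jeon and Jin that the trefoil and the figure eight are the only knots with superbridge index 3. In fact, every other nontrivial knot crosses some plane at least eight times. In contrast, every integer $n\ge4$ is the superbridge index of infinitely many knots.
\end{abstract}
\maketitle

\section{Introduction}
By a {\em knot\/} we mean a simple closed curve of finite total curvature in $\mathbb R^3$, such as a polygon or a regular piecewise $C^2$ curve. Milnor showed that such a curve $K$ has an inscribed polygon of the same knot type~\cite{milnor}. We write $[K]$ for this type.

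For a nonzero vector $\vec v$, let $b_{\vec v}(K)$ be the number of local maxima of the height function $p\mapsto\vec v\cdot p$ on $K$, where an arc of constant height is treated as one point. Schubert's {\em bridge index\/} $b[K]$ is the least value of $b_{\vec v}(K')$ over all $\vec v$ and all $K'\in[K]$~\cite{schubert}. Kuiper~\cite{kuiper} defined the {\em superbridge number\/} and the {\em superbridge index\/} by
$$s(K)=\sup_{\vec v\ne0}b_{\vec v}(K),\qquad s[K]=\min_{K'\in[K]}s(K').$$
Since the total curvature is $2\pi$ times the average of $b_{\vec v}$~\cite{milnor}, every simple closed curve with finite superbridge number is a knot in our sense.

A continuous function on a circle has at least $2k$ {\em sign changes\/} if it is alternately positive and negative at some $2k$ points in cyclic order. The {\em geometric degree\/} $d(K)$ is the supremum of the number of sign changes of an affine function on $K$. Thus it is the largest number of times that $K$ crosses a plane, and it is even or infinite. Its minimum over $[K]$ is denoted by $d[K]$. A local maximum lies between any two negative points which are separated by positive ones, and so
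\begin{equation}\label{eq:d<2s}
d(K)\le 2s(K).
\end{equation}
We will use the following results from~\cite{kuiper}.

\begin{thm}[Kuiper]\label{thm:kuiper}
A nontrivial knot $K$ satisfies $s[K]>b[K]\ge2$. If $K$ is the torus knot of type $(p,q)$ with $2\le p<q$, then $s[K]=\min\{2p,q\}$.
\end{thm}

\section{Counting $n$-superbridge knots}
A knot of superbridge index $n$ is called an {\em $n$-superbridge knot}. The trivial knot has index 1, and by Theorem~\ref{thm:kuiper} all other knots have index at least 3. The trefoil and the figure eight can be made of six and seven segments, respectively, so their index is exactly 3~\cite{jin-poly}.

Jeon and Jin proved that the 3-superbridge knots are finite in number, and gave a list of twelve candidates~\cite{jj1,jj2}. One candidate, $8_7$, was later removed by an argument of Adams et al.\ which uses alternating quadrisecants; see~\cite[Section~2]{shonk1}. Apart from $3_1$ and $4_1$, this left
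\begin{equation}\label{eq:nine}
5_2,\quad 6_1,\quad 6_2,\quad 6_3,\quad 7_2,\quad 7_3,\quad 7_4,\quad 8_4,\quad 8_9.
\end{equation}
Jeon and Jin conjectured that none of these has superbridge index 3~\cite{jj2}. The preprint~\cite{mishra} announced the contrary for $5_2$ and $6_2$, but the later tables~\cite{shonk1,shonk2} record all nine as undecided. Our main theorem confirms the conjecture.

\begin{thm}\label{thm:3-sup}
A knot has superbridge index $3$ if and only if it is a trefoil or a figure eight knot.
\end{thm}

By~(\ref{eq:d<2s}) and the remarks above, Theorem~\ref{thm:3-sup} follows from a stronger statement, in which only the intersections with planes are restricted.

\begin{thm}\label{thm:degree}
If $d(K)\le6$, then $K$ is a trivial knot, a trefoil or a figure eight knot.
\end{thm}

The number six is best possible, because all torus knots of type $(2,q)$ have representatives of geometric degree at most eight. The proof is given in Section~\ref{sec:proof}. It involves no enumeration of diagrams and does not depend on the list~(\ref{eq:nine}).

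Torus knots provide infinitely many $n$-superbridge knots for each even $n\ge4$. Jeon and Jin conjectured that there are also infinitely many for each odd $n\ge5$~\cite[Conjecture~1]{jj1}. We prove this in Section~\ref{sec:odd}.

\begin{thm}\label{thm:infinite}
For every integer $n\ge4$ there are infinitely many $n$-superbridge knots.
\end{thm}

So if the two trefoils are counted separately, the number of $n$-superbridge knot types is $1,0,3$ for $n=1,2,3$, and is infinite for all larger $n$.

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:proof}
The proof has two ingredients. One is a theorem of Denne~\cite[Main Theorem]{denne}.

\begin{thm}[Denne]\label{thm:denne}
Every nontrivial tame knot in $\mathbb R^3$ has an alternating quadrisecant. That is, it has four distinct points which lie in the order $A,B,C,D$ on a straight line and in the cyclic order $A,C,B,D$ on the knot.
\end{thm}

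The other is a smoothing procedure, which allows us to count intersections with multiplicity and to perturb the knot freely. For a continuous function $f$ of period $2\pi$, the {\em de la Vall\'ee Poussin means\/} are the trigonometric polynomials
$$V_mf(t)=c_m\int_0^{2\pi}\cos^{2m}\Bigl(\frac{t-u}2\Bigr)f(u)\,du,$$
where $c_m$ is chosen so that $V_m1=1$. They converge uniformly to $f$, and $(V_mf)'=V_m(f')$ if $f$ is $C^1$. The next lemma is due to P\'olya and Schoenberg~\cite{ps}. We include a proof for the reader's convenience.

\begin{lem}\label{lem:ps}
If $f\not\equiv0$ has exactly $2k$ sign changes and $m\ge k$, then $V_mf$ has at most $2k$ zeros in a period, counted with multiplicity.
\end{lem}

{\sc Proof:} Put $\omega(u)=(\cos\frac u2,\sin\frac u2)$ and consider the binary form
$$F(\xi)=\int_0^{2\pi}(\xi\cdot\omega(u))^{2m}f(u)\,du,\qquad \xi\in\mathbb R^2.$$
Since $V_mf(t)=c_mF(\omega(t))$, we have to count the zeros of $F$ on the real projective line. Choose $u_1,\dots,u_{2k}$ dividing the circle into arcs on which $f$ is alternately nonnegative and nonpositive. Let $\eta_j$ be a unit vector perpendicular to $\omega(u_j)$. Then $g(u)=f(u)\prod_j(\eta_j\cdot\omega(u))$ does not change sign and is not identically zero. The iterated directional derivative $\partial_{\eta_1}\cdots\partial_{\eta_{2k}}F$ is a positive multiple of $\int(\xi\cdot\omega(u))^{2m-2k}g(u)\,du$, so it has no zero with $\xi\ne0$.

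Each of these differentiations lowers the number of real zeros by at most one. Indeed, take the direction of differentiation as the point at infinity of the projective line. The multiplicity at infinity is then unchanged, and Rolle's theorem applies to the finite zeros. Hence $F$ has at most $2k$ real zeros.~\qed

\medskip
Let $\gamma\colon\mathbb R/2\pi\mathbb Z\to\mathbb R^3$ be a smooth curve. We say that $\gamma$ has {\em order at most\/} $k$ if, for every nonzero affine function $\ell$, the function $\ell\circ\gamma$ has at most $k$ zeros counted with multiplicity.

\begin{lem}\label{lem:smooth}
For every nontrivial knot $K$ there is a real analytic embedding $\gamma$ of type $[K]$, with $\gamma'$ nowhere zero, which has order at most $d(K)$ and satisfies $s(\gamma)\le s(K)$.
\end{lem}

{\sc Proof:} Let $P$ be an inscribed polygon of type $[K]$. An affine function is monotone on each edge, so its sign changes and local maxima on $P$ can be read off from its values at the vertices. Therefore $d(P)\le d(K)$ and $s(P)\le s(K)$.

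At each vertex $Z$, take nearby points $Z_-$ and $Z_+$ on the two adjacent edges, and replace the corner $Z_-ZZ_+$ by the parabolic arc
$$(1-t)^2Z_-+2t(1-t)Z+t^2Z_+,\qquad 0\le t\le1.$$
This gives a $C^1$ knot $\gamma_0$ of type $[K]$, which we parametrize with constant speed. Suppose that an affine function $\ell$ vanishes at none of the points $Z$, $Z_\pm$. By Descartes' rule of signs in the variable $t/(1-t)$, it has no more zeros on the arc than on the corner. Sign changes survive a small change of $\ell$, so $d(\gamma_0)\le d(P)$. The tangent vector of the arc is $2(1-t)(Z-Z_-)+2t(Z_+-Z)$. Hence $\vec v\cdot\gamma_0'$ has at most $2s(P)$ sign changes for every $\vec v$.

Put $\gamma=V_m\gamma_0$ with $m\ge s(P)$. As $m\to\infty$, this curve converges to $\gamma_0$ in the $C^1$ topology, so for large $m$ it is a regular embedding of type $[K]$. We have
$$\ell\circ\gamma=V_m(\ell\circ\gamma_0)\quad\text{and}\quad\vec v\cdot\gamma'=V_m(\vec v\cdot\gamma_0').$$
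A nontrivial knot lies in no plane, so $\ell\circ\gamma_0\not\equiv0$ and $\vec v\cdot\gamma_0'\not\equiv0$ whenever $\ell\ne0$ and $\vec v\ne0$. Both assertions now follow from Lemma~\ref{lem:ps}.~\qed

\begin{lem}\label{lem:open}
If $\gamma$ has order at most six, then so does every smooth curve sufficiently close to $\gamma$ in the $C^6$ topology.
\end{lem}

{\sc Proof:} Suppose that $\gamma_i\to\gamma$ and that $\ell_i\circ\gamma_i$ has at least seven zeros, where the coefficient vector of $\ell_i$ has length one. List seven of these zeros, with repetitions according to multiplicity. After passing to a subsequence, $\ell_i$ converges to some $\ell\ne0$ and the seven zeros converge. If $j$ of them converge to $t$, then by Rolle's theorem $\ell\circ\gamma$ and its first $j-1$ derivatives vanish at $t$. So $\ell\circ\gamma$ has at least seven zeros, a contradiction.~\qed

\medskip
Now let $K$ be a nontrivial knot with $d(K)\le6$. By Lemma~\ref{lem:smooth}, we may assume that $K$ is smooth and satisfies the following condition.
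\begin{equation}\label{eq:six}
\text{Every plane meets $K$ at most six times, counted with multiplicity.}
\end{equation}
Let $A,B,C,D$ be as in Theorem~\ref{thm:denne}, and let $\mathcal Q$ be the line through them. We call these four points {\em axial}. Choose a point $O\notin K$ of $\mathcal Q$ between $B$ and $C$, and make it the origin. Let
$$\pi\colon\mathbb R^3-\{O\}\to S^2,\qquad \pi(p)=p/\|p\|,$$
be the radial projection. We will show that $\pi(K)$ has at most four crossings.

Jeon and Jin~\cite{jj1} also start from a quadrisecant, and in their Sublemma~7 they count intersections with planes through such a point $O$. However, they project parallel to $\mathcal Q$, so that the axial points form a quadruple point which may be worth six crossings. Seen from $O$, the axial points account for only two.

\begin{sublem}\label{sub:general}
We may assume that $K$ meets $\mathcal Q$ only at the axial points, that the tangent lines at these points span four distinct planes with $\mathcal Q$, and that $\pi|_K$ is an immersion whose only multiple points are finitely many transversal double points.
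\end{sublem}

{\sc Proof:} By Lemma~\ref{lem:open}, a sufficiently small smooth perturbation preserves~(\ref{eq:six}) as well as the knot type. Keeping the axial points fixed, we first turn their tangent lines slightly so that they span four distinct planes with $\mathcal Q$. Then short arcs of $K$ around $A$ and $B$ project to two arcs which cross once, transversally, at a point of $\mathcal Q\cap S^2$. Short arcs around $C$ and $D$ do the same at the antipodal point. We keep these four arcs fixed and move the rest of $K$ into general position with respect to $\mathcal Q$ and $\pi$.~\qed

\medskip
The set $K-\mathcal Q$ now consists of four open arcs $l_1,l_2,l_3,l_4$. Because the quadrisecant is alternating, each of them joins a point of $\{A,B\}$ to a point of $\{C,D\}$. A plane through $O$ which does not contain $\mathcal Q$ separates these two pairs. Hence we have the following fact, which is also the reason why the segment $BC$ lies in the second hull of $K$~\cite{ckks,denne}.
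\begin{equation}\label{eq:odd}
\parbox{0.8\textwidth}{A plane through $O$ which does not contain $\mathcal Q$ meets each $l_i$ an odd number of times, counted with multiplicity.}
\end{equation}

Let $\mathcal P$ be the circle of all planes containing $\mathcal Q$. Define $\theta\colon K\to\mathcal P$ by sending a point $p\notin\mathcal Q$ to the plane through $p$, and an axial point to the plane containing its tangent line. This map is smooth. To see this at an axial point with parameter $t_0$, take $\mathcal Q$ as the $z$-axis. Then $\theta=[x:y]$, and $(x(t),y(t))$ is $t-t_0$ times a smooth vector function which does not vanish at $t_0$.

A {\em crossing ray\/} is a ray from $O$, not contained in $\mathcal Q$, which meets $K$ in two points. The double points of $\pi(K)$ are $\pi(A)=\pi(B)$, $\pi(C)=\pi(D)$, and one for each crossing ray. For a crossing ray $R$, let $\Pi_R\in\mathcal P$ be the plane containing it.

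\begin{sublem}\label{sub:fibre}
The set $\theta^{-1}(\Pi_R)$ consists of the two points of $K\cap R$, and $\theta$ is a local diffeomorphism at both. Distinct crossing rays lie in distinct planes of $\mathcal P$.
\end{sublem}

{\sc Proof:} The plane $\Pi_R$ contains the four axial points and the two points of $K\cap R$. By~(\ref{eq:six}), it contains no other point of $K$, and it is transversal to $K$ at all six. Transversality at the axial points says that $\theta$ maps none of them to $\Pi_R$. Transversality at the other two says that $\theta$ has nonzero derivative there. A second crossing ray in $\Pi_R$ would give two more points of $K$.~\qed

\medskip
Let $R$ and $R'$ be distinct crossing rays, with $K\cap R=\{X,Y\}$ and $K\cap R'=\{X',Y'\}$. Let $J$ be either of the two closed arcs of $\mathcal P$ with end points $\Pi_R$ and $\Pi_{R'}$. By Sublemma~\ref{sub:fibre}, $\theta^{-1}(J)$ is a compact one-dimensional submanifold of $K$ with boundary $\{X,Y,X',Y'\}$. It is therefore the union of two disjoint closed arcs $\alpha_1$ and $\alpha_2$.

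\begin{sublem}\label{sub:even}
The number of axial points in $\theta^{-1}(J)$ is even.
\end{sublem}

{\sc Proof:} Let $\lambda$ be a linear function whose kernel is a plane belonging to $\mathcal P-J$. The zeros of $\lambda$ on $\alpha_1\cup\alpha_2$ are exactly the axial points on these arcs. They are simple zeros, since the tangent line at such a point spans with $\mathcal Q$ a plane belonging to $J$. So the number of axial points on $\alpha_i$ is odd if and only if $\lambda$ has opposite signs at the two ends of $\alpha_i$. Now $X$ and $Y$ lie on one ray from the origin, and so do $X'$ and $Y'$. Thus
$$\lambda(X)\lambda(Y)\lambda(X')\lambda(Y')>0,$$
and the total number is even.~\qed

\begin{sublem}\label{sub:nonzero}
There is an axial point in $\theta^{-1}(J)$.
\end{sublem}

{\sc Proof:} Suppose not. Then each of $\alpha_1$ and $\alpha_2$ is contained in one of the arcs $l_i$. Since $\Pi_R\ne\Pi_{R'}$, the rays $R$ and $R'$ span a plane $\mathcal E$ which passes through $O$ and does not contain $\mathcal Q$. This plane contains all four end points of $\alpha_1$ and $\alpha_2$.

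If $\alpha_1$ and $\alpha_2$ lie in different arcs $l_i$, then $\mathcal E$ meets each of these two arcs at least twice. By~(\ref{eq:odd}), it meets $K$ at least $3+3+1+1=8$ times. If they lie in the same arc, then $\mathcal E$ meets that arc at least four times. By~(\ref{eq:odd}), it meets $K$ at least $5+1+1+1=8$ times. Both cases contradict~(\ref{eq:six}).~\qed

\begin{sublem}\label{sub:two}
There are at most two crossing rays.
\end{sublem}

{\sc Proof:} The planes of three distinct crossing rays would divide $\mathcal P$ into three closed arcs. By Sublemmas~\ref{sub:even} and~\ref{sub:nonzero}, the preimage of each arc under $\theta$ would contain at least two axial points. By Sublemma~\ref{sub:fibre}, no axial point would belong to two of these preimages. This requires six axial points, and there are only four.~\qed

\medskip
Consequently $\pi(K)$ has at most four double points. At each of them, declare the strand farther from $O$ to be the overpass. Since $\mathbb R^3-\{O\}=S^2\times(0,\infty)$, this is a diagram of $K$ on the sphere. The only nontrivial knots having a diagram with at most four crossings are the trefoils and the figure eight. This proves Theorem~\ref{thm:degree}, and with it Theorem~\ref{thm:3-sup}.

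\section{Odd-superbridge knots}\label{sec:odd}
We deduce Theorem~\ref{thm:infinite} from the following lemma. When $K$ is a torus knot, the inequality is due to Jin~\cite[Theorem~2]{jin-comp}, and then it holds for both trefoils.

\begin{lem}\label{lem:trefoil}
For every nontrivial knot $K$, at least one of the two trefoils $T$ satisfies $s[K\sharp T]\le s[K]+1$.
\end{lem}

{\sc Proof:} By Lemma~\ref{lem:smooth}, there is an analytic knot $\gamma$ of type $[K]$ with $s(\gamma)=s[K]$. A sufficiently fine inscribed polygon $P$ has the same type, and $s(P)=s[K]$. Let $e_0,e_1,e_2,\dots$ be its edge vectors in cyclic order. For $i\ne1,2$, the determinant $\det(e_1,e_2,e_i)$ is an analytic function of the parameters of the vertices, and it does not vanish identically because $\gamma$ is not planar. So we may assume that all these determinants are nonzero.

The superbridge number depends only on the affine structure of $\mathbb R^3$. Choose affine coordinates, possibly reversing the orientation, such that the vertex between $e_1$ and $e_2$ is the origin, $e_1=(1,0,0)$, $e_2=(0,1,0)$, and the third coordinate of $e_0$ is positive. Every $e_i$ with $i\ne1,2$ has nonzero third coordinate. Hence there is $\varepsilon>0$ such that
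\begin{equation}\label{eq:near}
\parbox{0.8\textwidth}{if $|v_1|+|v_2|<10\varepsilon v_3$ and $i\ne1,2$, then $(v_1,v_2,v_3)\cdot e_i$ has the sign of the third coordinate of $e_i$.}
\end{equation}

Let $W$ be the polygonal line which arrives from infinity in the direction $e_1$, has the successive vertices
$$(2,0,\varepsilon),\quad(-2,3,-5\varepsilon),\quad(-3,2,5\varepsilon),\quad(0,-2,-\varepsilon),$$
and leaves to infinity in the direction $e_2$. Its projection to the $xy$-plane has three crossings, at $(-\frac32,0)$, $(0,0)$ and $(0,\frac32)$. The line runs through them twice in this order, at the heights $\varepsilon,\varepsilon,-2\varepsilon$ the first time and $2\varepsilon,-\varepsilon,-\varepsilon$ the second time. It thus passes alternately under and over, and $W$ is a long trefoil. Denote its bounded edge vectors by $f_1,f_2,f_3$, and note that $f_2=(-1,-1,10\varepsilon)$.

For small $\delta>0$, insert $\delta f_1,\delta f_2,\delta f_3$ between $e_1$ and $e_2$. Since $e_0,e_1,e_2$ form a basis, we can close up the polygon by changing their lengths by $O(\delta)$ without changing their directions. After a small translation, the new polygon $P'$ coincides with $\delta W$ near the origin and is close to $P$ elsewhere. So it represents $K\sharp T$ for one of the trefoils $T$.

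It remains to show that $b_{\vec v}(P')\le s(P)+1$. A small change of $\vec v$ does not decrease $b_{\vec v}(P')$, so we may assume that $\vec v=(v_1,v_2,v_3)$ is perpendicular to no edge. Then $2b_{\vec v}$ is the number of sign changes in the cyclic sequence of products of $\vec v$ with the edge vectors. Consider the signs of the products with
$$e_1,\ f_1,\ f_2,\ f_3,\ e_2.$$
They change at most four times, and the number of changes has the same parity as for $e_1,e_2$ alone. Therefore $b_{\vec v}(P')\le b_{\vec v}(P)+1$ unless these five signs alternate, in which case $b_{\vec v}(P')=b_{\vec v}(P)+2$.

In the alternating case we may assume, replacing $\vec v$ by $-\vec v$ if necessary, that the signs are $+,-,+,-,+$. Then $v_1>0$, $v_2>0$ and $v_1+v_2<10\varepsilon v_3$. Put $\vec w=(-v_1,v_2,v_3)$. By~(\ref{eq:near}), the vectors $\vec v$ and $\vec w$ give the same sign on every edge of $P$ except $e_1$. On $e_0,e_1,e_2$ they give $+,+,+$ and $+,-,+$, respectively. Thus $b_{\vec w}(P)=b_{\vec v}(P)+1$, and
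$$b_{\vec v}(P')=b_{\vec w}(P)+1\le s(P)+1,$$
as required.~\qed

\medskip
{\sc Proof of Theorem~\ref{thm:infinite}:} For odd $q\ge5$, let $K_0$ be the torus knot of type $(2,q)$. By Theorem~\ref{thm:kuiper}, $s[K_0]=4$. By Lemma~\ref{lem:trefoil}, we can choose trefoils $T_j$ so that the knots $K_{j+1}=K_j\sharp T_j$ satisfy $s[K_{j+1}]\le s[K_j]+1$. Schubert's formula $b[K\sharp K']=b[K]+b[K']-1$~\cite{schubert} gives $s[K_j]>b[K_j]=j+2$. So the sequence $s[K_j]$ starts at 4, is unbounded, and never rises by more than one. It therefore takes every value $n\ge4$. Different values of $q$ give different knots, by the uniqueness of prime decomposition.~\qed

\medskip
For $n\ge5$ these examples are composite. We do not know whether there are infinitely many prime $n$-superbridge knots for odd $n\ge5$.

\section{Prime knots up to 8 crossings}
Every prime knot with at most eight crossings is known to have superbridge index at most 4. The sources for these upper bounds are collected in~\cite[Appendix~A]{shonk1}. Theorem~\ref{thm:degree} and~(\ref{eq:d<2s}) supply the matching lower bounds.

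\begin{cor}\label{cor:table}
Every prime knot $K$ with crossing number $5$, $6$, $7$ or $8$ has $s[K]=4$ and $d[K]=8$.
\end{cor}

The value of $s[K]$ is new for the nine knots in~(\ref{eq:nine}), and it completes the table of superbridge indices of prime knots up to eight crossings. In the same way, the bound $s[K]\le3b[K]-1$ of Adams et al.~\cite{adams} shows that every 2-bridge knot other than $3_1$ and $4_1$ has superbridge index 4 or 5, and geometric degree 8 or 10.

Theorem~\ref{thm:degree} also applies to several classes of curves whose intersections with planes are limited by their form.

\begin{cor}\label{cor:classes}
A nontrivial knot is a trefoil or a figure eight knot if it is
\begin{enumerate}
\item a polygon with at most seven edges,
\item parametrized by trigonometric polynomials of degree at most three, or
\item a nonsingular compact connected component of a real algebraic curve of degree at most seven in $\mathbb R^3$.
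\end{enumerate}
\end{cor}

{\sc Proof:} In each case a generic plane meets the knot in at most seven points. Sign changes persist under a small motion of the plane and are even in number, so $d(K)\le6$.~\qed

\medskip
The first case recovers the known classification of heptagonal knots~\cite{calvo}. For algebraic curves of degree at most six and genus at most one, a complete classification in projective space was given by Mikhalkin and Orevkov~\cite{mo}.

\begin{thebibliography}{99}
\bibitem{adams} C. Adams, N. Agarwal, R. Allen, T. Khandhawit, A. Simons, R. Winarski and M. Wootters, {\em Superbridge and bridge indices for knots}, J. Knot Theory Ramifications {\bf30} (2021), 2150009.

\bibitem{calvo} J. A. Calvo, {\em Geometric knot spaces and polygonal isotopy}, J. Knot Theory Ramifications {\bf10} (2001), 245--267.

\bibitem{ckks} J. Cantarella, G. Kuperberg, R. B. Kusner and J. M. Sullivan, {\em The second hull of a knotted curve}, Amer. J. Math. {\bf125} (2003), 1335--1348.

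\bibitem{denne} E. Denne, {\em Alternating quadrisecants of knots}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2004; arXiv:math/0510561.

\bibitem{jj1} C. B. Jeon and G. T. Jin, {\em There are only finitely many 3-superbridge knots}, J. Knot Theory Ramifications {\bf10} (2001), 331--343; arXiv:math/9902082.

\bibitem{jj2} C. B. Jeon and G. T. Jin, {\em A computation of superbridge index of knots}, J. Knot Theory Ramifications {\bf11} (2002), 461--473.

\bibitem{jin-poly} G. T. Jin, {\em Polygon indices and superbridge indices of torus knots and links}, J. Knot Theory Ramifications {\bf6} (1997), 281--289.

\bibitem{jin-comp} G. T. Jin, {\em Superbridge index of composite knots}, J. Knot Theory Ramifications {\bf9} (2000), 669--682; arXiv:math/0001090.

\bibitem{kuiper} N. H. Kuiper, {\em A new knot invariant}, Math. Ann. {\bf278} (1987), 193--209.

\bibitem{mo} G. Mikhalkin and S. Orevkov, {\em Real algebraic knots and links of small degree}, arXiv:1608.03648.

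\bibitem{milnor} J. W. Milnor, {\em On the total curvature of knots}, Ann. of Math. (2) {\bf52} (1950), 248--257.

\bibitem{mishra} R. Mishra, {\em On 3-super bridge knots}, arXiv:1209.3119.

\bibitem{ps} G. P\'olya and I. J. Schoenberg, {\em Remarks on de la Vall\'ee Poussin means and convex conformal maps of the circle}, Pacific J. Math. {\bf8} (1958), 295--334.

\bibitem{schubert} H. Schubert, {\em \"Uber eine numerische Knoteninvariante}, Math. Z. {\bf61} (1954), 245--288.

\bibitem{shonk1} C. Shonkwiler, {\em New computations of the superbridge index}, arXiv:2009.13648.

\bibitem{shonk2} C. Shonkwiler, {\em New superbridge index calculations from non-minimal realizations}, arXiv:2206.06950.
\end{thebibliography}
\end{document}
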